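\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\AK}{\mathcal{AK}^r}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Maximal oscillation via vertical drift]{Maximal oscillation via vertical drift: a short proof for Anosov-Katok diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talebi proved that a Baire generic Anosov-Katok diffeomorphism of the annulus has just two ergodic measures, one on each boundary circle, and that the empirical measures of almost every point accumulate on all invariant measures. We give a short elementary proof, valid in every regularity from $C^0$ to $C^\infty$ and for every reference measure that does not charge the boundary. It rests on one formula, which shows that limits of conjugates of rotations include skew products whose orbits drift to the boundary. Neither the Fayad-Katok theorem nor the theory of statistical bifurcation is needed. We also give a brief proof of Talebi's theorem that statistical instability generically implies non-statistical behavior.
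\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note has two purposes. The main one is to give a short proof of Talebi's description \cite{Tal} of generic Anosov-Katok diffeomorphisms of the annulus. The other is to shorten the proof of the abstract theorem on statistical instability from the same paper. The two proofs are independent.

\subsection{Anosov-Katok diffeomorphisms of the annulus}
Anosov and Katok \cite{AK} built ergodic diffeomorphisms as limits of conjugates of periodic maps. Fathi and Herman \cite{FH} obtained minimal and uniquely ergodic ones by a Baire argument in the closure of such conjugates. In the area-preserving version of this space on the annulus, Fayad and Katok \cite[Theorem 3.3]{FK} showed that a generic map has exactly three ergodic measures. We are concerned with the space in which the conjugacies need not preserve area.

Let $\T=\mathbb R/\mathbb Z$ and $\A=[0,1]\times\T$. The boundary circles are $C_i=\{i\}\times\T$, $i=0,1$, and the rotations are $R_\alpha(t,\theta)=(t,\theta+\alpha)$. Fix $r\in[0,\infty]$. We write $\AK$ for the closure in $\mathrm{Diff}^r_+(\A)$ of the set of maps $hR_\alpha h^{-1}$, where $h$ is a $C^r$ diffeomorphism of $\A$ (a homeomorphism if $r=0$). This is a Baire space. A property is \emph{Baire generic} if it holds on a countable intersection of open dense sets.

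\begin{mainthm}\label{thmA}
Let $\mu$ be a Borel probability measure on $\A$ with $\mu(\partial\A)=0$. A Baire generic $f\in\AK$ has exactly two ergodic invariant probability measures, one carried by $C_0$ and one by $C_1$, and $f$ is maximally oscillating with respect to $\mu$.
\end{mainthm}

\begin{definition}
The \emph{empirical measures} of a point $x$ under a map $f$ are
\[
e_n^f(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)},\qquad n\ge1 .
\]
We call $f$ \emph{maximally oscillating} if, for $\mu$-almost every $x$, each $f$-invariant probability measure is the limit of a subsequence of $(e_n^f(x))_n$. We call $f$ \emph{non-statistical} if this sequence diverges on a set of positive $\mu$-measure.
\end{definition}

\begin{remark}
When $\mu$ is Lebesgue measure, Theorem \ref{thmA} is \cite[Theorem A]{Tal}. The generic set is allowed to depend on $\mu$.
\end{remark}

Maximal oscillation was found by Hofbauer and Keller \cite{HK} among quadratic maps, and by Talebi \cite{TalRat} among rational maps. Andersson and Guih\'eneuf \cite{AG} proved it for certain torus flows with two ergodic measures. An explicit non-statistical surface diffeomorphism appears in a note of Herman \cite{Her}.

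The only earlier proof of Theorem \ref{thmA} that we know is the one in \cite{Tal}. It has three ingredients:
\begin{itemize}
\item a conjugacy that expands a thin box over most of the annulus;
\item the theory of statistical bifurcation, which uses measures on the space of measures and Fort's theorem on set-valued maps;
\item the Fayad-Katok theorem, which serves to count the ergodic measures.
\end{itemize}
We replace all three by one observation. On the open annulus, use the coordinate $y=\log\frac t{1-t}$. If $u$ is smooth and $1/q$-periodic, conjugating $R_{p/q+\delta}$ by $(y,\theta)\mapsto(y+u(\theta)/\delta,\theta)$ gives a difference quotient of $u$. Letting $\delta\to0$, we find that
\[
(y,\theta)\longmapsto\big(y+u'(\theta),\ \theta+p/q\big)
\]
is an Anosov-Katok map. Its orbits move up or down at constant speed, according to the sign of $u'$. Taking for $u$ a sine removes the invariant measures from the interior. Taking a sawtooth sends most points to whichever boundary circle we choose.

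Several ideas are borrowed. Conjugating by a map that commutes with $R_{p/q}$ is the method of \cite{AK}, and the category argument is in the manner of \cite{FH}. Steering most orbits towards each boundary circle in turn, and then filling in the segment between the two measures, is the plan of \cite{Tal}. Skew products that translate the coordinate $y$ were used by Bonifant and Milnor \cite[\S6]{BM} to obtain divergent averages over an expanding base. Approximating a cocycle of mean zero by coboundaries is a classical device.

\subsection{Statistical instability and non-statistical dynamics}
Let $X$ be a compact metric space with a Borel probability measure $\mu$. Let $\Lambda$ be a set of continuous maps $X\to X$, with a topology at least as fine as the uniform one. Denote by $d_w$ the Wasserstein distance between probability measures on $X$, which induces the weak-$*$ topology. The next definition is taken from \cite[\S2]{Tal}.

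\begin{definition}
For $g,h\in\Lambda$ and $N\ge1$, set
\[
\Delta_N(g,h)=\int_X\sup_{n,m\ge N}d_w\big(e_n^g(x),e_m^h(x)\big)\,d\mu(x).
\]
A map $f\in\Lambda$ is \emph{statistically unstable} if
\[
\Delta(f):=\inf_{N\ge1}\ \limsup_{g,h\to f}\Delta_N(g,h)>0 .
\]
\end{definition}

\begin{mainthm}\label{thmB}
A Baire generic $f\in\Lambda$ is non-statistical whenever it is statistically unstable. In particular, non-statistical maps are Baire generic in every open set of statistically unstable maps.
\end{mainthm}

The second assertion is \cite[Theorem B]{Tal}. Our proof keeps the semicontinuity of $\Delta_N$ and the triangle inequality used there, but needs no regularity of $\Delta$ and no localization. It parallels the argument for convergence in law that is credited to Berger in \cite{TalRat}.

\section{The abstract setting; three standard facts}

Invariant measures are always Borel probability measures. Besides compactness of the space of probability measures on a compact metric space $X$, we use the following textbook facts.

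\begin{enumerate}
\item[(F1)] If $g\to f$ uniformly among continuous maps of $X$, then for each fixed $n$ we have $g^n\to f^n$ uniformly. Hence $e_n^g(x)\to e_n^f(x)$ uniformly in $x$.
\item[(F2)] If continuous maps $f_k$ converge uniformly to $f$ and $\rho_k$ is $f_k$-invariant, then every accumulation point of $(\rho_k)$ is $f$-invariant. So is every accumulation point of $(e_n^f(x))_n$, for any $x$.
\item[(F3)] A circle homeomorphism without periodic points has exactly one invariant measure \cite[Theorem 11.2.9]{KH}. For an irrational rotation it is Lebesgue measure.
\end{enumerate}

\section{Proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
By monotone convergence, $\Delta_N(g,g)$ is the supremum over $M\ge N$ of
\[
\int_X\max_{N\le n,m\le M}d_w\big(e_n^g(x),e_m^g(x)\big)\,d\mu(x),
\]
which is continuous in $g$ by (F1). So the sets $O_{N,k}=\{g\in\Lambda:\Delta_N(g,g)>1/k\}$ are open, and their boundaries are closed and nowhere dense. A generic $f$ lies on none of these boundaries.

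Suppose that for such an $f$ the empirical measures converge almost everywhere, and fix $k\ge1$. Dominated convergence gives an $N$ with $\Delta_N(f,f)\le1/k$. Then $f$ is neither in $O_{N,k}$ nor on its boundary, so $\Delta_N(g,g)\le1/k$ for all $g$ near $f$. The triangle inequality through time $N$ gives
\[
\Delta_N(g,h)\le\Delta_N(g,g)+\Delta_N(h,h)+\sup_x d_w\big(e_N^g(x),e_N^h(x)\big).
\]
By (F1) the last term tends to $0$ as $g,h\to f$. Thus $\Delta(f)\le2/k$ for every $k$, and $f$ is not statistically unstable.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Here is the outline. Lemma \ref{drift} provides the drifting maps. Lemmas \ref{sine} and \ref{saw} apply it to a sine and to a sawtooth, and each yields a family of open dense sets. The theorem follows by intersecting these sets.

Every $f\in\AK$ preserves $C_0$, $C_1$ and the interior of $\A$. Since $\alpha\mapsto hR_\alpha h^{-1}$ is continuous, the conjugates of rational rotations are dense in $\AK$, and so are the conjugates of irrational rotations. We say that an orbit \emph{tends to} a set if its distance to that set tends to $0$.

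\begin{lemma}\label{drift}
Let $\mathcal O\subset\AK$ be an open set containing $hR_{p/q}h^{-1}$, and let $u\in C^\infty(\T)$ be $1/q$-periodic. There is a diffeomorphism $F$ of $\A$ such that:
\begin{enumerate}
\item[(a)] $hFh^{-1}\in\mathcal O$;
\item[(b)] $F$ is the $C^\infty$ limit of maps $F_k$ that are smoothly conjugate to rotations and act on the coordinate $\theta$ by irrational rotations;
\item[(c)] for $0<t<1$, the forward $F$-orbit of $(t,\theta)$ tends to $C_1$ if $u'(\theta)>0$, and to $C_0$ if $u'(\theta)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the smooth flow on $[0,1]$ given by
\[
\phi_s(t)=\frac{e^st}{1-t+e^st}.
\]
For $0<t<1$, the point $\phi_s(t)$ tends to $1$ as $s\to+\infty$ and to $0$ as $s\to-\infty$. For $\alpha\in\mathbb R$ and $v\in C^\infty(\T)$, put
\[
S_{\alpha,v}(t,\theta)=\big(\phi_{v(\theta)}(t),\ \theta+\alpha\big).
\]
This element of $\mathrm{Diff}^\infty_+(\A)$ depends continuously on $(\alpha,v)$. Because $u$ is $1/q$-periodic, for $\delta\neq0$ we have
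\begin{equation}\label{key}
S_{0,u/\delta}\circ R_{p/q+\delta}\circ S_{0,u/\delta}^{-1}=S_{p/q+\delta,\,u_\delta},
\qquad u_\delta(\theta)=\frac{u(\theta+\delta)-u(\theta)}{\delta}.
\end{equation}
As $\delta\to0$, the function $u_\delta=\int_0^1u'(\cdot+s\delta)\,ds$ tends to $u'$ in $C^\infty(\T)$. Taking $\delta$ irrational, we see that $F=S_{p/q,u'}$ satisfies (b). In particular $hFh^{-1}\in\AK$. Property (c) follows from
\[
F^n(t,\theta)=\big(\phi_{nu'(\theta)}(t),\ \theta+np/q\big).
\]
Finally, replace $u$ by $cu$ with $c>0$ small. This does not affect (b) or (c), and it gives (a) because $S_{p/q,cu'}\to R_{p/q}$ as $c\to0$.
\end{proof}

Let $\tau(t,\theta)=t$ be the height function on $\A$.

\begin{lemma}\label{sine}
For every $\eps>0$, the following set is open and dense in $\AK$:
\[
\mathcal U_\eps=\Big\{f:\ \int\tau(1-\tau)\,d\rho<\eps\ \text{ for every $f$-invariant measure }\rho\Big\}.
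\]
\end{lemma}

\begin{proof}
The complement is closed, by compactness and (F2). Suppose that $\mathcal U_\eps$ misses a non-empty open set $\mathcal O$. Pick $hR_{p/q}h^{-1}\in\mathcal O$ and apply Lemma \ref{drift} to $u(\theta)=\sin2\pi q\theta$. The continuous function $\psi=(\tau(1-\tau))\circ h$ vanishes on $\partial\A$.

For large $k$ we have $hF_kh^{-1}\in\mathcal O$, so $F_k$ has an invariant measure $\rho_k$ with $\int\psi\,d\rho_k\ge\eps$. By (b) and (F3), the $\theta$-marginal of $\rho_k$ is Lebesgue measure. Let $\rho$ be an accumulation point of $(\rho_k)$. It is $F$-invariant by (F2), and its $\theta$-marginal is again Lebesgue measure. Since $u'$ has finitely many zeros, (c) shows that $\rho$-almost every orbit tends to $\partial\A$. By dominated convergence,
\[
\eps\le\int\psi\,d\rho=\int\psi\circ F^n\,d\rho\longrightarrow0,
\]
a contradiction.
\end{proof}

Denote the mean height of an orbit segment by
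\[
a_n^f(x)=\int\tau\,de_n^f(x)=\frac1n\sum_{k=0}^{n-1}\tau(f^k(x))\in[0,1].
\]

\begin{lemma}\label{saw}
For $i\in\{0,1\}$ and every $\eps>0$, the following set is open and dense in $\AK$:
\[
\mathcal V_{i,\eps}=\Big\{f:\ \int|a_n^f(x)-i|\,d\mu(x)<\eps\ \text{ for some }n\ge1\Big\}.
\]
\end{lemma}

\begin{proof}
Openness follows from (F1). Let $\mathcal O$ be a non-empty open set, pick $hR_{p/q}h^{-1}\in\mathcal O$, and let $\eta$ be the $\theta$-marginal of $(h^{-1})_*\mu$. As $\eta$ has at most countably many atoms, some finite set $\theta_0+\frac1q\mathbb Z\subset\T$ is $\eta$-null. It therefore has a neighborhood $J$ with $\eta(J)<\eps$. Take a smooth $1/q$-periodic function $b$ supported in $J$ with $\int_\T b=1$. Then $1-b$ has mean zero, so it has a $1/q$-periodic primitive.

Apply Lemma \ref{drift} to a $1/q$-periodic function $u$ with
\[
u'=1-b\ \text{ if }h(C_1)=C_i,\qquad u'=b-1\ \text{ if }h(C_0)=C_i,
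\]
and put $f=hFh^{-1}\in\mathcal O$. By (c), the $f$-orbit of every point $x$ of $E=h\big((0,1)\times(\T\setminus J)\big)$ tends to $C_i$, and so $a_n^f(x)\to i$. Since $\mu(\partial\A)=0$, we have $\mu(\A\setminus E)=\eta(J)$. Dominated convergence on $E$ now gives
\[
\limsup_{n\to\infty}\int|a_n^f(x)-i|\,d\mu(x)\le\eta(J)<\eps .
\]
Hence $f\in\mathcal O\cap\mathcal V_{i,\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathcal P_m$ be the set of $f\in\AK$ such that $f^m$ has no fixed point. It is open by (F1) and compactness of $\A$. It is dense because it contains the conjugates of irrational rotations. So a generic $f$ belongs to
\[
\bigcap_{m\ge1}\big(\mathcal P_m\cap\mathcal U_{1/m}\cap\mathcal V_{0,1/m}\cap\mathcal V_{1,1/m}\big).
\]
Fix such an $f$.

It has no periodic point, so by (F3) each circle $C_i$ carries exactly one invariant measure $\nu_i$. Every invariant measure integrates $\tau(1-\tau)$ to $0$, and is therefore carried by $C_0\cup C_1$. Thus the invariant measures are exactly
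\[
\nu_s=(1-s)\nu_0+s\nu_1,\qquad 0\le s\le1,
\]
and the ergodic ones are $\nu_0$ and $\nu_1$. Note that $\int\tau\,d\nu_s=s$.

For $i=0,1$ we have $\int\inf_n|a_n^f(x)-i|\,d\mu(x)<1/m$ for every $m$. So $\mu$-almost every $x$ is an interior point with $\inf_na_n^f(x)=0$ and $\sup_na_n^f(x)=1$. Fix such an $x$. Since $0<a_n^f(x)<1$ for all $n$, both $0$ and $1$ are limits of subsequences of $(a_n^f(x))_n$. Since $|a_{n+1}^f(x)-a_n^f(x)|\le1/(n+1)$, so is every $s\in[0,1]$.

Given $s$, choose $n_j\to\infty$ with $a_{n_j}^f(x)\to s$. Any accumulation point of $(e_{n_j}^f(x))_j$ is invariant by (F2) and integrates $\tau$ to $s$, so it equals $\nu_s$. Therefore $e_{n_j}^f(x)\to\nu_s$, and $f$ is maximally oscillating.
\end{proof}

\end{document}
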